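\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\def\ex{\mathrm{ex}}
\def\ckq{C_{k,q}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}

\begin{document}
\title{The Tur\'an number of intersecting odd cycles of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ckq$ consist of $k$ cycles of odd length $q\ge5$ that share exactly one vertex. Hou, Qiu and Liu (2016) determined $\ex(n,\ckq)$ when $n$ is sufficiently large in terms of $k$ and $q$. In this paper, we determine $\ex(n,\ckq)$ for all $k$ and $q$ as soon as $n$ exceeds an absolute constant, so the forbidden graph may even be spanning. The answer is the maximum of three explicit functions. For all but finitely many pairs $(k,q)$, this gives the exact order from which the formula of Hou, Qiu and Liu holds.
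\end{abstract}

\section{Introduction}
All graphs are finite and simple. We write $N(x)$ and $\deg(x)$ for the neighborhood and the degree of a vertex $x$. The number of edges, minimum degree, maximum degree and matching number of $G$ are $e(G)$, $\delta(G)$, $\Delta(G)$ and $\nu(G)$. For disjoint vertex sets $X,Y$, let $e(X)$ and $e(X,Y)$ count the edges inside $X$ and between $X$ and $Y$. Put $t_+=\max\{t,0\}$.

The Tur\'an number $\ex(n,H)$ is the maximum number of edges in an $H$-free graph of order $n$, and the graphs attaining it are {\it extremal}. Let $\ckq$ be the union of $k$ cycles of length $q$ that have one common vertex, the {\it center}, and are otherwise disjoint. Erd\H{o}s, F\"uredi, Gould and Gunderson~\cite{EFGG} found $\ex(n,C_{k,3})$ for $n\ge50k^2$ and conjectured that their formula holds for $n\ge4k$. Chen and Lin~\cite{CL} recently proved this and found the sharp threshold.

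For longer cycles, let $\mathcal F_{n,k}$ be the family of graphs obtained from the balanced complete bipartite graph of order $n$ by placing a $K_{k-1,k-1}$ in one class.

\begin{thm}[Hou, Qiu and Liu~\cite{HQL}]\label{old}
Let $k\ge2$ and let $q\ge5$ be odd. If $n\ge n_1(k,q)$, then $\ex(n,\ckq)=\lfloor n^2/4\rfloor+(k-1)^2$, and the extremal graphs are the members of $\mathcal F_{n,k}$.
\end{thm}

This was extended to odd cycles of different lengths in~\cite{HQL2,Yuan}. In these results the forbidden graph is fixed and $n$ is sufficiently large. For a single odd cycle, on the other hand, the Tur\'an number is known for every $n$; see Woodall~\cite{Woodall} and F\"uredi and Gunderson~\cite{FG}.

In this paper, we remove the dependence of $n_1$ on $k$ and $q$. Throughout, $k\ge2$ and
$$q=2b+1\ge5,\qquad a=kb,\qquad r=n-2a,\qquad H=\ckq .$$
As $H$ has $2a+1$ vertices, only $r\ge1$ is of interest. Let $S_{n,a}$ be the join of $K_a$ and an independent set of order $n-a$. For $r<2b$, let $D_n$ consist of $K_{2a}$ and $K_{r+1}$ sharing a vertex. For $2b\le r\le2a$, let $D_n$ consist of disjoint copies of $K_{2a}$ and $K_r$ joined by one edge. Similar graphs occur for a single cycle in~\cite{FG}. Define
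$$f_B(n)=\Big\lfloor\frac{n^2}4\Big\rfloor+(k-1)^2,\qquad f_S(n)=\binom a2+a(n-a),$$
$$f_D(n)=\begin{cases}\binom{2a}2+\binom r2+r&\text{if }1\le r<2b,\\[2pt] \binom{2a}2+\binom r2+1&\text{if }2b\le r\le2a,\\ 0&\text{if }r>2a.\end{cases}$$
Our main result is the following.

\begin{thm}\label{main}
There is an absolute constant $n_0$ such that, for all $k\ge2$, all odd $q\ge5$ and all $n\ge\max\{n_0,k(q-1)+1\}$,
$$\ex(n,\ckq)=\max\{f_B(n),f_S(n),f_D(n)\}.$$
If the maximum exceeds $f_D(n)$, then every extremal graph is $S_{n,a}$ or a member of $\mathcal F_{n,k}$.
\end{thm}

Each of the three terms is needed; for example, $f_S$ is strictly the largest at $n=3a$. We also obtain the exact range of validity of the formula in Theorem~\ref{old}.

\begin{cor}\label{cor}
Let $k(q-1)$ exceed a suitable absolute constant, and put
$$n_*=\begin{cases}6k+1&\text{if }q=5,\\ 2k(q-1)+1-\big\lfloor\sqrt{4k(q-1)+4(k-1)^2-3}\,\big\rfloor&\text{if }q\ge7.\end{cases}$$
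For $n>k(q-1)$, we have $\ex(n,\ckq)=\lfloor n^2/4\rfloor+(k-1)^2$ if and only if $n\ge n_*$. For $n>n_*$, the extremal graphs are the members of $\mathcal F_{n,k}$.
\end{cor}

The constant $n_0$ comes from the regularity lemma, and our proof does not cover the finitely many nontrivial triples $(n,k,q)$ with $n<n_0$.

Section 2 contains the lemmas, the main one being a stability statement that is uniform in $k$ and $q$. It is proved in Section 3. Section 4 proves Theorem~\ref{main} and Corollary~\ref{cor}.

\section{Lemmas}
We argue with sequences $(G,k,q)$ in which $n=|V(G)|\to\infty$, and $o(\cdot)$, $\Omega(\cdot)$ refer to such a sequence. We pass to subsequences freely. In particular, all bounded quantities converge, and $b$ is either constant or tends to infinity. If a graph differs from a model graph in $o(n^2)$ pairs, then all but $o(n)$ vertices lie in only $o(n)$ of these pairs. We call those vertices {\it typical}.

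We need the following known results.

\begin{lem}\label{known}
{\rm(i)} {\rm(Chv\'atal and Hanson~\cite{CH}; K\H{o}nig)} Every graph $J$ has $e(J)\le\nu(J)(\Delta(J)+1)$, and $e(J)\le\nu(J)\Delta(J)$ if $J$ is bipartite.

{\rm(ii)} {\rm(Ore~\cite{Ore})} A graph with $t\ge3$ vertices and at least $\binom{t-1}2+2$ edges is Hamiltonian.

{\rm(iii)} {\rm(Regularity lemma, see~\cite{KS})} For every $\varepsilon>0$ there is $p_0$ with the following property. Given $d_0\in[0,1]$, a graph $G$ of order $n\ge p_0$ and a vertex $x$, there are a partition $V_0,\dots,V_p$ with $p\le p_0$, $x\in V_0$, $|V_0|\le\varepsilon n$, and a spanning subgraph $G'$ in which every degree has dropped by at most $(d_0+\varepsilon)n$. The clusters $V_1,\dots,V_p$ have equal size, are independent in $G'$, and each lies in $N(x)$ or avoids it. Every pair of clusters is $\varepsilon$-regular in $G'$, of density $0$ or more than $d_0$.
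\end{lem}

\begin{lem}\label{lower}
The graphs $S_{n,a}$, $D_n$ and the members of $\mathcal F_{n,k}$ are $H$-free.
\end{lem}
\begin{proof}
A vertex cover of $H$ contains at least $b+1$ vertices of each cycle, hence at least $a+1$ vertices, whereas $S_{n,a}$ has a cover of size $a$. If $r<2b$, all $q$-cycles of $D_n$ lie in $K_{2a}$. If $r\ge2b$, the bridge of $D_n$ lies on no cycle and both cliques are too small. The family $\mathcal F_{n,k}$ is nonempty as $n>4k$. Each member is a subgraph of arbitrarily large members, which are $H$-free by Theorem~\ref{old}.
\end{proof}

\begin{lem}\label{cycle}
Let $|T|\ge2b$ and $x\notin T$. If at most $|N(x)\cap T|-2$ pairs in $T$ are non-edges, then $x$ lies on a $q$-cycle in $T\cup\{x\}$.
\end{lem}
\begin{proof}
Deleting an end of a non-edge of $T$ preserves the hypothesis. If $T$ is complete, we may delete any vertex as long as two neighbors of $x$ remain. Thus we may assume $|T|=2b$, and Lemma~\ref{known}(ii) applies.
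\end{proof}

A set $K$ is a {\it near-clique} if it spans $o(n^2)$ non-edges and every vertex of $K$ has $\Omega(n)$ neighbors in $K$. An {\it ear} is a path with two distinct ends in $K$ and one to four inner vertices, all outside $K$.

\begin{lem}\label{clique}
Let $K$ be a near-clique, $z$ a vertex, and $\mathcal E$ a family of $o(n)$ disjoint ears avoiding $z$, with $t$ inner vertices in all. Let $2bk'\le|K\setminus\{z\}|+t$. Then $K\cup V(\mathcal E)\cup\{z\}$ contains a $C_{k',q}$ with center $z$ in each of the following cases.

{\rm(i)} $b\to\infty$, and $z$ has at least $2k'$ neighbors in $K\setminus V(\mathcal E)$.

{\rm(ii)} $b$ is constant, $z$ is a typical vertex of $K$, and every ear has either one inner vertex and an end adjacent to $z$, or two inner vertices and both ends adjacent to $z$.

In particular, every near-clique with more than $2a$ vertices contains $H$.
\end{lem}
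\begin{proof}
Map the center to $z$. In case (i), map its $2k'=o(n)$ neighbors to neighbors of $z$ in $K\setminus V(\mathcal E)$. If $2bk'\le|K|/2$, finish greedily with typical vertices, starting at the positions next to atypical vertices.

Otherwise, we first place all ears and all remaining atypical vertices. In case (i), we place them along the cycles at distance at least $5$ from each other and from the center. In case (ii) we have $k'=\Omega(n)$, so each can be put in its own cycle; an ear starts next to the center, and an atypical vertex is put at distance $2$ from it. Now fill greedily with typical vertices the $o(n)$ positions next to the non-central vertices placed so far, and then the at most $|K|/2+o(n)$ positions next to the center. This is possible because each of these positions has at most one atypical neighbor.

There remain $\Omega(n)$ positions and at least as many unused typical vertices. We finish by switching, as in~\cite{SS}. Fill the positions so that as few edges as possible go to non-edges. Suppose that a position $p$ is on such an edge. For all but $o(n)$ of the remaining positions $p'$, exchanging the images of $p$ and $p'$ makes all edges at $p$ and $p'$ correct. This contradicts the choice.
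\end{proof}

We say that $G$ has
\begin{itemize}
\item {\it type B} if $a\le n/3+o(n)$ and $V(G)$ has a partition into two sets of size $n/2+o(n)$ with $o(n^2)$ non-edges between them;
\item {\it type S} if $n=3a+o(n)$ and $G$ differs from $S_{n,a}$ in $o(n^2)$ pairs;
\item {\it type D} if $n\le4a-2k+o(n)$ and $G$ differs from the disjoint union of $K_{2a}$ and $K_r$ in $o(n^2)$ pairs.
\end{itemize}
Put $\varphi(n)=n^2/4+\max\{k,2a-n/2\}^2$.

\begin{lem}\label{stab}
If $G$ is $H$-free, $n\ge2a$ and $e(G)\ge\varphi(n)-o(n^2)$, then, along a subsequence, $G$ has type B, S or D.
\end{lem}

\section{Proof of Lemma~\ref{stab}}
If $r=o(n)$, then $G$ is almost complete and has type D. We show that it suffices to prove the lemma, together with $e(G)=\varphi(n)+o(n^2)$, under the assumptions
\begin{equation}\label{mindeg}
r=\Omega(n),\qquad\delta(G)\ge\min\{r,n/2\}-o(n).
\end{equation}
Let $\psi(t)=\min\{t-2a,t/2\}-1$, so that $\varphi(t)-\varphi(t-1)\ge\psi(t)$ for $t>2a$. Suppose that an $H$-free graph of order $t\in[2a,n]$ has $\varphi(t)+\Omega(n^2)$ edges. Repeatedly delete a vertex whose degree is less than the value of $\psi$ at the current order. The excess over $\varphi$ does not decrease, so we stop at a graph of order $\Omega(n)$ that contradicts the special case. Hence $\ex(t,H)\le\varphi(t)+\omega n^2$ for all $t\in[2a,n]$, where $0<\omega=o(1)$, and we may assume $e(G)\ge\varphi(n)-\omega n^2$. Now run the deletion in $G$ with $\psi+\sqrt\omega\,n$ in place of $\psi$, stopping if the order reaches $2a$. There are at most $2\sqrt\omega\,n$ steps, and the types are not affected by $o(n)$ vertices.

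From now on assume (\ref{mindeg}). Let
$$\alpha=\lim a/n,\qquad\rho=1-2\alpha>0,\qquad\delta=\min\{\rho,1/2\}.$$
Put $g=2$ if $\alpha\ge1/3$, and $g=b$ otherwise. Let $\kappa=\lim\alpha/g$ and $s=\max\{\kappa,1/2-\rho\}$. Then $\varphi(n)/n^2\to1/4+s^2$.

Fix any vertex $x$ of degree $\Delta(G)-o(n)$. Apply Lemma~\ref{known}(iii) with $d_0=\varepsilon^{1/3}$, where $\varepsilon\to0$ so slowly that $p^7=o(n)$, and also $p^3/b=o(d_0)$ if $b\to\infty$. In the reduced graph $\Gamma$, two clusters are adjacent if they form a pair of positive density. We write $\Gamma(X)$ for the set of vertices of $\Gamma$ with a neighbor in $X$. Let $N$ be the set of clusters in $N(x)$, and $M$ the set of the other clusters.

Sizes of sets and numbers of disjoint edges in $\Gamma$ are divided by the order of $\Gamma$, sums over vertices normalized in this way are written $\int$, and numerical relations refer to the limits. Let $\deg(v)$ be the normalized degree weighted by the densities, and $e=\frac12\int\deg$. With $m=|M|$ and $\Delta=|N|=1-m$, we have
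$$\delta\le\deg(v)\le\Delta\quad\text{for all }v,\qquad e\ge1/4+s^2 .$$

If $\Gamma$ is disconnected, then $e\le\frac12(\delta^2+(1-\delta)^2)\le1/4+s^2$. So equality holds, and $G$ is close to two disjoint cliques of orders $\delta n$ and $(1-\delta)n$. By Lemma~\ref{clique} we have $\alpha\ge1/4$, and $G$ has type D. Thus we may assume that $\Gamma$ is connected.

A {\it core} is a walk $uvv'u'$ in $\Gamma$ with $u,u'\in N$. A {\it tile} is a walk with $2g$ vertices of one of the two kinds
$$(uv)^{g-1}v'u',\qquad\qquad(u''v'')^{g-2}uvv'u'\quad\text{with }u''\in N,\ v,v'\in M,$$
where $uvv'u'$ is a core. A tile splits into $g$ {\it links}, namely the copies of $uv$, $u'v'$ and $u''v''$. Their {\it outer} ends are $u,u',u''$ and their {\it inner} ends are $v,v',v''$.

We use linear programming duality, as is done for tilings in~\cite{HHP}. Take a maximum fractional packing of tiles, in which each vertex has load at most $1$, counted with multiplicity. An optimal dual solution gives weights $w(v)\ge0$ such that every tile has weight at least $2g$. After replacing each vertex by the same number of twins, we may regard the packing as a family of disjoint paths, the {\it used} tiles. Let $F$ be the set of their vertices and $R$ its complement. By complementary slackness, every used tile has weight exactly $2g$, and $w=0$ on $R$. From now on, a link means a link of a used tile.

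\begin{claim}\label{embed}
$|F|\le2\alpha$.
\end{claim}
\begin{proof}
Walks in the reduced graph that together visit each cluster at most $(1-d_0)|V_1|$ times can be realized as disjoint paths in $G$. Indeed, at each step choose an unused neighbor of the last vertex that is adjacent to a proportion at least $d_0-\varepsilon$ of the unused part of the next cluster. This is possible since $(d_0-\varepsilon)d_0>\varepsilon$. So there are no $k$ such walks having $2b$ vertices each and all ends in $N$.

Suppose that $|F|>2\alpha$. If $b=g$ is constant, multiply the packing by $(1-2d_0)|V_1|$ and round down. This gives at least $k$ walks. If $b$ is constant and $g=2<b$, first replace every core by the walks $(uv)^{b-1}v'u'$ and $(u'v')^{b-1}vu$, each taken with coefficient $1/b$.

If $b\to\infty$, we use the connected matching idea of \L uczak~\cite{Luczak}. Insert into a core a closed walk that passes twice through every edge of the reduced graph, and take $k$ copies of the result. These have at most $k(p^2+4)=o(d_0|V_1|)$ vertices in all. The links, scaled and rounded as above, provide room for more than $a$ steps back and forth along edges. With these we extend every walk to exactly $2b$ vertices.
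\end{proof}

Let $L=\{v:w(v)=0\}$ and
$$Z=L\cap N,\quad L_1=L\cap\Gamma(Z),\quad Z_1=Z\cap\Gamma(L_1),\quad\Lambda=\Gamma(Z_1),\quad\ell=|L_1|.$$
An edge is {\it heavy} if its weight is at least $2g$.

\begin{claim}\label{weights}
{\rm(a)} Every core has weight at least $4$. So every edge in $N$ has weight at least $2$, and $Z$ is independent.

{\rm(b)} Every edge between $\Gamma(L_1)$ and $N$ is heavy. Every vertex of $\Lambda\cap N$ has weight at least $2g$, and every edge in $\Lambda$ is heavy.

{\rm(c)} A link has at most one end in $\Lambda$, and if it has one, its other end lies in $L$. If $g=2$ and the inner end of a link is in $\Gamma(Z)$, then the outer end is in $Z$.

{\rm(d)} If $Z\ne Z_1$, then $\alpha\ge1/3$.
\end{claim}
\begin{proof}
(a) The weights of $(uv)^{g-1}v'u'$ and $(u'v')^{g-1}vu$ add up to $g$ times the weight of the core. An edge $uv$ in $N$ gives the core $uvuv$.

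(b) Let $y$ be adjacent to $v\in L_1$ and to $u\in N$, and let $z\in Z$ be adjacent to $v$. The tile $(zv)^{g-1}yu$ shows that $yu$ is heavy. Taking $y\in Z_1$ gives the second assertion. It remains to consider an edge $vv'$ in $\Lambda\cap M$. Use the tile $(zv_0)^{g-2}zvv'z'$ with $z,z'\in Z_1$ and $v_0\in L_1$.

(c) Suppose that the inner end of a link is adjacent to $z\in Z_1$. Replacing the outer end by $z$, in all copies of the link, gives a tile, and its weight cannot be smaller. So the outer end is in $Z$. The only exception is the link $uv$ of a tile of the second kind with $g\ge3$, where we compare with $(zv_0)^{g-2}zvv'u'$, $v_0\in L_1$, instead. For $g=2$, only $z\in Z$ is needed. If the outer end is in $\Lambda$, it carries the whole weight of its tile by (b). Finally, $Z\cap\Gamma(Z)=\emptyset$.

(d) Let $z\in Z\setminus Z_1$, and let $v$ be a neighbor of $z$ of least weight. Then $w(v)>0$, so all neighbors of $z$ are in $F$. If $g+1$ of them lie in one used tile, one of these is an outer end $y$. Then $(zv)^{g-1}zy$ has weight less than $gw(v)+w(y)\le2g$, which is impossible. Hence $\delta\le|F|/2\le\alpha$, and so $\alpha\ge1/3$.
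\end{proof}

Two further structures will appear. All statements in them hold up to $o(n)$ vertices and $o(n^2)$ pairs.
\begin{itemize}
\item[(P1)] $s=\kappa$, and $V(G)$ has a partition $Y,I,Z'$ into sets of sizes $\kappa n$, $(1/2-\kappa)n$, $n/2$ with $N(x)=Y\cup Z'$. The sets $Y$ and $Z'$ are independent, $Z'$ is complete to $I$, and the vertices of $Y$ have degree $\Delta(G)=(1/2+\kappa)n$.
\item[(P2)] $s>0$, and $V(G)$ has a partition $K,I,Z'$ into sets of sizes $2sn$, $(1/2-s)n$, $(1/2-s)n$ with $Z'\subseteq N(x)$. The edges of $G$ are the pairs inside $K$ and the pairs between $I$ and $K\cup Z'$, and $\Delta(G)=(1/2+s)n$.
\end{itemize}
By regularity, it suffices to establish any of these structures in $\Gamma$. The next three claims cover all possibilities.

\begin{claim}\label{case1}
If $Z\ne\emptyset$ and $|\Gamma(Z)\setminus\Lambda|\le\frac32|L_1|$ in each member of the sequence, then $e=1/4+s^2$, and {\rm(P1)} or {\rm(P2)} holds.
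\end{claim}
\begin{proof}
The hypothesis implies $Z_1\neq\emptyset$, so $|\Lambda|\ge\delta$. Let $I=\{v\in\Lambda:w(v)<g\}$, $\beta=|I|$, $Y=\Lambda\setminus I$ and $X=M\setminus\Lambda$. By Claim~\ref{weights}(b), $I$ is independent and $L_1\subseteq I\subseteq M$. Call a link {\it free} if it avoids $\Lambda$. Let $O$ consist of $X$ and the ends of the free links, and let $Z'$ be the complement of $\Lambda\cup O$. By Claim~\ref{weights}(c), $Z'\subseteq Z$.

Let $y_N=|Y\cap N|$ and $y_M=|Y\cap M|$. Let $h_N,h_M$ count the heavy free links with inner end in $N$ and in $M$, respectively, and let $d_N,d_M$ count the other free links in the same way. Put
$$h=y_N+h_N,\quad\eta=\frac{y_M+h_M}2,\quad d=d_N+\frac{d_M}2,\quad\mu=h+\eta+d,$$
$$\xi=m-\beta=|X|+y_M\ge2\eta+d_M,\qquad\sigma=\delta-\alpha .$$
Then $|Y|+|O|/2=\mu+\xi/2$.

Count each edge with coefficient $1$ at an end in $Y$. At an end in $O$ use coefficient $1/2$, and at an end in $Z'$ use $2/3$, raising either to $1$ if the other end is in $I$. Edges between $Z'$ and $Y$ are counted at $Y$ only. Every edge is counted at least once. A vertex of $Z'\cap Z_1$ receives at most $\beta$. Any other vertex of $Z'$ receives at most $\beta-\ell+\frac23|\Gamma(Z)\setminus\Lambda|\le\beta$. By Claim~\ref{weights}(b), a subset of $O$ of size $2d$ has no neighbor in $L_1$. Therefore
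\begin{align}
e&\le|Y|\Delta+|Z'|\beta+|O|(\Delta+\beta)/2-d\ell\nonumber\\
&=\frac14+\mu^2-\Big(\mu-\frac{\Delta-\beta}2\Big)^2-\frac{\xi^2}4-d\ell.\label{count}
\end{align}

We have $\Lambda\cap R\subseteq L_1$, and $|\Lambda\cap F|$ is the number of links that are not free. Moreover, an object counted by $h$ carries the whole weight of its tile, so the other $g-1$ inner ends of that tile are in $L_1$. Thus
\begin{equation}\label{ell}
\ell\ge\sigma+h_M+d_N+d_M+(g-1)h .
\end{equation}
Substituting in (\ref{count}), we get
\begin{equation}\label{surplus}
s^2\le e-\tfrac14\le h^2+2h\eta+2\eta d_N+(3-g)_+hd-\sigma d-d_M^2/4 .
\end{equation}
We show that equality holds, with $d=\eta=0$ and $h=\kappa=s$.

\medskip
Case 1. $g\ge3$. Then $\alpha<1/3$ and $\sigma>0$. Since the total weight is at most $2\alpha$, we have $h+\eta+d_N/g\le\kappa$. If $\kappa=0$, the assertion follows at once from (\ref{surplus}). Otherwise $g$ is constant. Write $\kappa-h=\lambda\kappa$, so that $h^2+2h\eta\le(1-\lambda^2)\kappa^2$. The definitions give $\sigma\ge\alpha-2s=g\kappa-2s$, whence $2\kappa-\sigma\le4s/g$. So
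$$(2\eta-\sigma)d_N\le g(\lambda\kappa-\eta)(2\eta-\sigma)_+\le\frac g8(2\lambda\kappa-\sigma)_+^2\le\frac23\lambda^2s^2 .$$
The right side of (\ref{surplus}) is thus at most $(1-\lambda^2)\kappa^2+\frac23\lambda^2s^2-d_M^2/4$. As $s\ge\kappa$, this forces $\lambda=d_M=0$ and $s=\kappa$, and then $\eta=d_N=0$.

\medskip
Case 2. $g=2$. Each object counted by $h$ accounts for both links of its tile. Counting links gives $h+\eta+d/2\le\kappa$. The right side of (\ref{surplus}) is at most
\begin{equation}\label{two}
(h+\eta+d/2)^2-(\eta-d/2)^2-\sigma d-d_M^2/4\ \le\ \kappa^2-(d-\kappa)_+^2-\sigma d .
\end{equation}
If $\alpha<1/3$, then $\sigma>0$ and so $d=0$. If $\alpha\ge1/3$, then $\sigma=-2(s-\kappa)$. The last expression in (\ref{two}) is then at most $s^2$, with equality only if $s=\kappa$ or $d=s$. Hence all the estimates are tight. In particular $d_M=0$, $|X|=h_M$ and $\Delta-\beta=2\mu$, so $|O|\le2\mu+h_M$. Also, almost all vertices of $O$ have degree $\Delta$, and there are almost no edges from $O$ to $Y\cup Z'$, since these were overcounted.

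Suppose that $d>0$. The vertices of $O$ with no neighbor in $L_1$ give $\Delta\le|O|+\beta-\ell$, so $\ell\le h_M$. But $\sigma+d>0$, because either $\sigma=0$ or $\sigma+d=2\kappa-s=\rho/2$. This contradicts (\ref{ell}). So $d=0$, and (\ref{two}) gives $\eta=0$ and $h=\kappa=s$.

\medskip
In both cases (\ref{count}) is tight. Hence $\xi=0$, $\beta=1/2-\kappa$, $\Delta=1/2+\kappa$ and $|O|=2h_N$. Furthermore $Z'$ is almost complete to $I$, almost all vertices of $Y\cup O$ have degree $\Delta$, and there are almost no edges inside $Y$ or from $O$ to $Y\cup Z'$. If $h_N=0$, we have (P1). If $h_N>0$, then $\Delta\le|O|+\beta$. This forces $h_N=\kappa$ and $|Y|=0$, and (P2) holds with $K=O$.
\end{proof}

\begin{claim}\label{case2}
If $|\Gamma(Z)\setminus\Lambda|>\frac32|L_1|$ in each member of the sequence, then $e=1/4+s^2$, and either $G$ has type S or {\rm(P2)} holds.
\end{claim}
\begin{proof}
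Here $Z\ne Z_1$. By Claim~\ref{weights}(d), $g=2$, $\delta=\rho\le\alpha$ and $s=1/2-\rho$. Put $\bar d(v)=1-\deg(v)\ge m$. Then
\begin{equation}\label{miss}
\textstyle\int\bar d=1-2e\le2\rho(1-\rho)=4\alpha\rho .
\end{equation}
Let $\gamma=|\Gamma(Z)\cap F|$, $\ell_R=|L_1\cap R|$ and $\ell_F=|L_1\cap F|$, so that $|\Gamma(Z)|=\gamma+\ell_R$. By Claim~\ref{weights}(c), $\gamma\le\alpha$. Every vertex of $Z$ misses all of $L_1$ or all of $\Gamma(Z)\setminus\Lambda$, so its degree is at most $\gamma-\ell_F$. In particular $\gamma\ge\rho$.

Every used tile has at least as many vertices in $Z\cup M$ as in $\Gamma(Z)$. To see this, assign a vertex of $\Gamma(Z)$ to the other end of its link whenever that end is in $Z\cup M$. If it is not, then the vertex is an outer end of weight at least $2$, and its link has weight more than $2$. The second link then has weight less than $2$. Its inner end is in $M$ and its outer end is not in $\Gamma(Z)$, so this inner end is available. Since $|Z\cap R|\ge\rho-m+|M\cap F|$, we obtain
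$$|Z|\ge\gamma+\rho-m .$$

Suppose that $m=\rho+c$ with $c>0$. Then $c<\rho$ by (\ref{miss}), and
$$\textstyle\int\bar d\ge m+(\gamma-c)(2\alpha-\gamma-c)\ge m+(\rho-c)(2\alpha-\rho-c)=4\alpha\rho+c\rho+c^2,$$
a contradiction. So $m=\rho-t$ with $0\le t\le\rho$. Choose $Z'\subseteq Z$ of size $\gamma+t$. We have $\bar d\ge1-\gamma+\ell_F$ on $Z'$, $\bar d\ge m$ on $\Gamma(Z)$, and $\bar d\ge\gamma+t$ elsewhere. Summing gives
$$\textstyle0\ge\int\bar d-4\alpha\rho\ge E:=(\gamma-\rho)(4\alpha-3\gamma-\ell_R)+t(2-5\gamma-2\ell_R-t)+\ell_F(\gamma+t).$$

Suppose that $L_1\ne\emptyset$. Then $|\Lambda|\ge\rho$, so $\gamma\ge\rho+\ell/2$ and $|\Lambda\cap N|\ge t$. A used tile meeting $\Lambda\cap N$ does so in one vertex and also meets $L_1$, so $\ell_F\ge t$. As $\ell_R\le m$, we get $E\ge(\gamma-\rho)^2+2t^2$. Hence $\gamma=\rho$ and $t=\ell=0$.

If $L_1=\emptyset$, then $E$ is strictly concave in $t$. Its values at $t=0$ and $t=\rho$ are $(\gamma-\rho)(4\alpha-3\gamma)\ge0$ and $4\gamma(\alpha-\gamma)+(\gamma-\rho)^2\ge0$.

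Thus $E=0$, equality holds in (\ref{miss}), and there are two possibilities. If $t=\rho=\gamma=\alpha=1/3$, the independent set $Z'$ of size $2/3$ contains almost all non-edges, and $G$ has type S. If $t=\ell=0$ and $\gamma=\rho$, then $Z'$ is almost complete to $I=\Gamma(Z)$, and the vertices outside $Z'\cup I$ miss essentially only $Z'$. Since $\bar d\ge\rho=|I|$, the set $I$ is almost independent. This is (P2).
\end{proof}

\begin{claim}\label{case3}
If $Z=\emptyset$, then $e=1/4+s^2$ and $G$ has type D.
\end{claim}
\begin{proof}
Now $R\subseteq L\subseteq M$. Put $c=|M\cap F|$ and $s'=1/2-|R|\le1/2-\rho\le s$. Then
\begin{equation}\label{sc}
s'-c=\Delta-1/2\ge2e-1/2\ge2s^2 .
\end{equation}
Let $P$ be the set of vertices $v$ having a neighbor $u\in N$ with $w(u)+w(v)<2$. Let $T$ be the set of ends of the links that lie in $N$ and have weight exactly $2$. Put
$$A=L\cup P,\qquad Q=\{u\in N:w(u)\ge2\},\qquad U=N\setminus(T\cup Q).$$
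As $Z=\emptyset$, the sets $T$ and $Q$ are disjoint. By Claim~\ref{weights}(a), $P$ is an independent subset of $M$ with no neighbor in $T$. The vertices of $A\setminus P$ have no neighbor in $T\cup U$. Let $i=|A\cap F|$, $j=|M\setminus A|=c-i$ and $\pi=|P|$. Let $\tau$ count the links of weight less than $2$. Their inner ends lie in $P$, so $\tau\le\min\{i,\pi\}$.

Consider a used tile. By Claim~\ref{weights}(a), its first link has weight at most $2$; for $g=2$, we regard the tile as one of the first kind and reverse it if necessary. If this weight is $2$, then all its links have weight $2$, as the two tiles of the first kind on the same core show. In that case each of its vertices in $Q$ is linked to a vertex of $L$. Otherwise its first $g-1$ or $g-2$ links, according to its kind, have weight less than $2$. It then contains at most two vertices of $Q$, and at most one if $g=2$. A link in $N$ of weight more than $2$ can only be the last link of such a tile of the first kind. It follows that
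\begin{equation}\label{QU}
|Q|+|U|\le c+\frac{2\tau}{g-1},\qquad|Q|\le\min\{c,2i\},\qquad|Q|\le i\ \text{ if }g=2 .
\end{equation}

Let $\lambda=1$ on $C=Q\cup(M\setminus A)$, $\lambda=1/2$ on $U$, and $\lambda=0$ elsewhere. Split each non-edge $uv$ into the shares $\lambda(u)$, $\lambda(v)$ and $1-\lambda(u)-\lambda(v)$. Every vertex misses at least $m$, and the last share is negative only inside $C$ and between $C$ and $U$. Hence
\begin{align*}
\tfrac12-e&\ge m\big(|C|+\tfrac12|U|\big)+|A||T|+\tfrac12\pi^2+\tfrac12|U|(|A|-\pi)-\tfrac12|C|^2-\tfrac12|C||U|\\
&=\tfrac14-s'^2+i(2s'-i)+\tfrac12j^2-\Phi,
\end{align*}
where $\Phi=\frac12(|Q|+\pi)(|Q|+|U|-\pi)$. Since $0\le s'\le s$, we get
\begin{equation}\label{Phi}
i(2s'-i)+j^2/2\le\Phi .
\end{equation}
Suppose that $c>0$. By (\ref{sc}), $s'>c$.

Let $g\ge3$. If $i=0$, then $\Phi\le c^2/8$ by (\ref{QU}), contrary to (\ref{Phi}). If $i>0$, then
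$$\Phi\le\tfrac12(c+\pi)(c+\tau-\pi)_+\le\tfrac12c(c+i)\le i(2c-i)+j^2/2,$$
again contrary to (\ref{Phi}).

Let $g=2$. Then $s'\le6s^2$. This is clear if $s\ge1/6$, and otherwise $s'\le4\kappa-1/2\le6\kappa^2$. So $2s'\ge3c$ by (\ref{sc}), and the left side of (\ref{Phi}) is at least $2i^2+3ij+j^2/2$. On the other hand,
$$\Phi\le(2|Q|+|U|)^2/8\le(c+3i)^2/8=2i^2+ij+j^2/8 .$$
Thus all the estimates are tight: $j=0$, $|Q|=\pi=\tau=c$ and $|U|=2c$. Almost every vertex of $U$ misses exactly $m$, and the sets $Q$ and $A\setminus P$ account for this. So $U$ is almost complete to $U\cup P$. Both $F$ and $T$ have average weight $1$ and $|F\setminus T|=4c$, whence $\int_{U\cup P}w\le4c-2|Q|=2c$. A random sequence $u_1vu_2u_3$ with $u_1,u_2,u_3\in U$ and $v\in P$ therefore has expected weight at most $3$. But it is a core with probability $1-o(1)$, contrary to Claim~\ref{weights}(a).

Hence $c=0$, and $\frac12-e\ge\frac14-s'^2$. So $s'=s=1/2-\rho$, and the non-edges are essentially the pairs between $R$ and $N$. Since $s\ge\lim k/n$, the graph $G$ has type D.
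\end{proof}

We have shown that $e=1/4+s^2$. Suppose that $G$ has neither type S nor type D along any subsequence. Then (P1) or (P2) holds, along a subsequence, for every choice of $x$ of degree $\Delta(G)-o(n)$. Under (P1), some $\kappa n+o(n)$ vertices meet all but $o(n^2)$ edges of $G[N(x)]$.

Suppose that (P2) holds for $x$, and take a typical $y\in K$. Then $N(y)$ contains a near-clique of order $(2s+o(1))n$, where $2s>\kappa$, so (P1) fails for $y$. It contains only $o(n)$ vertices of degree $(1/2-s+o(1))n$, so (P2) fails for $y$ as well. Thus (P2) never holds, and (P1) holds for $x$.

Suppose that $\Omega(n^2)$ pairs between $Y$ and $Z'$ are non-edges. Then $\kappa>0$, and some $y\in Y$ of degree $\Delta(G)-o(n)$ has $\kappa n+\Omega(n)$ neighbors in $I$ and at least $2\kappa n-o(n)$ neighbors in $Z'$. Since $I$ is almost complete to $Z'$, (P1) fails for $y$, a contradiction. So $Z'$ is almost complete to $Y\cup I$. Finally, $2\alpha-1/2\le s=\kappa\le\alpha/2$ gives $\alpha\le1/3$, and $G$ has type B. \qed

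\section{Proof of Theorem~\ref{main}}
Suppose that the theorem fails for a sequence of extremal graphs $G$ with $n\to\infty$. By Lemma~\ref{lower},
$$e(G)\ge\max\{f_B(n),f_S(n),f_D(n)\}\ge\varphi(n)-O(n).$$
By Lemma~\ref{stab}, we may assume that $G$ has type B, S or D. We treat the types in turn. Sizes are no longer normalized.

\begin{claim}\label{typeB}
If $G$ has type B, then $G\in\mathcal F_{n,k}$.
\end{claim}
\begin{proof}
Let $V_0,V_1$ be the partition, and call a vertex typical if it misses only $o(n)$ vertices of the other side. Repeatedly delete vertices of degree less than $0.49n$. Only atypical vertices are deleted, and each deletion increases the excess of the number of edges over $f_B$. So it suffices to treat the case $\delta(G)\ge0.49n$. After moving atypical vertices, every vertex has at least $0.24n$ typical neighbors on the other side. An edge is {\it inner} if it lies in $V_0$ or in $V_1$. Let $d_{\rm in}(v)$ be the number of inner edges at $v$, and $\bar d(v)$ the number of non-neighbors of $v$ on the other side.

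For $x\in V_i$ we use $q$-cycles with exactly one inner edge, of the forms
\begin{align*}
&x\,y\,t_1\cdots t_{2b-1}&&\text{with }y\in V_i,\\
&x\,t_1\,u\,v\,t_2\cdots t_{2b-2}&&\text{with }u,v\in V_i,\\
&x\,u\,v\,t_1\cdots t_{2b-2}&&\text{with }u,v\in V_{1-i},
\end{align*}
where the vertices $t_1,t_2,\dots$ are typical. Note that $k\le n/6+o(n)$. If $d_{\rm in}(x)\ge k$, we find $k$ cycles of the first form greedily. We choose first the vertices next to an atypical $y$, then those next to $x$, and then the rest, using at most $a+1$ vertices of each side. Hence $d_{\rm in}\le k-1$, and every vertex has at least $0.49n-k$ neighbors on the other side.

Let $E$ be the number of inner edges and $\bar E$ the number of non-edges between $V_0$ and $V_1$. As in~\cite{EFGG}, consider $\sigma(v)=d_{\rm in}(v)-\bar d(v)$. Then
\begin{equation}\label{sig}
\textstyle\frac12\sum_v\sigma(v)=E-\bar E=e(G)-|V_0||V_1|\ge(k-1)^2 .
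\end{equation}
Let $x\in V_i$ maximize $\sigma$. Put $Y=N(x)\cap V_i$, $j=|Y|$ and $X=V_{1-i}\setminus N(x)$, so that $j-|X|=\sigma(x)\ge2(k-1)^2/n>0$. Let $J$ consist of the inner edges that avoid $Y$ and do not lie inside $X$. We claim that
\begin{equation}\label{nu}
\nu(J)\le k-1-j .
\end{equation}
This is the inequality of~\cite[Claim 2]{HQL}. Our choice of $x$ leaves enough room to prove it in the present range.

Suppose that $J$ has a matching of size $k-j$. We extend its edges, and the edges from $x$ to $Y$, to cycles of the above forms. Call $x$ and the vertices of $X$, of $Y$ and of the matching {\it blocked}. Each side has at most $2k-j+1$ blocked vertices. So every vertex has at least
$$0.49n-3k+2k^2/n-o(n)\ge n/25$$
unblocked typical neighbors on the other side. All unblocked vertices of $V_{1-i}$ are adjacent to $x$. Thus we can choose the $o(n)$ new vertices that lie next to an atypical $y$, $u$ or $v$. The others can be chosen greedily, because the number of vertices on either side that are ever used or blocked is at most $a+k-\sigma(x)+1\le4n/9+o(n)$. This gives a copy of $H$, and (\ref{nu}) follows.

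By (\ref{nu}) and Lemma~\ref{known}(i),
\begin{align*}
E-\bar E&\le\sum_{y\in Y}\sigma(y)-e(Y)+\binom{|X|}2-|X|+e(J)\\
&\le j(j-|X|)+\binom{|X|}2-|X|+(k-1-j)k\\
&\le(k-1)^2-(k-1-j)(j-1).
\end{align*}
By (\ref{sig}), equality holds throughout. So the partition is balanced, $X=\emptyset$, $Y$ is independent, $\sigma=j$ on $Y$, every non-edge between the sides meets $Y$, and $e(J)=(k-1-j)k$. Also $j\in\{1,k-1\}$.

If $j=1<k-1$, then $\bar E\le k-2$ and $d_{\rm in}\le1+\bar d$. So deleting at most $k-2$ edges of $J$ leaves a matching, and $e(J)\le2(k-2)<k(k-2)$, a contradiction. Thus $j=k-1$, and $Y$ meets all inner edges. Each $y\in Y$ also maximizes $\sigma$. Hence $\bar d(y)=0$, and the $k-1$ inner neighbors of $y$ meet all inner edges. Therefore $\bar E=0$, and the inner edges form a $K_{k-1,k-1}$.
\end{proof}

\begin{claim}\label{typeS}
If $G$ has type S, then $G=S_{n,a}$.
\end{claim}
\begin{proof}
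As before, we may assume $\delta(G)\ge0.9a$, since $f_S(n)-f_S(n-1)=a$. Let $Q$ be the set of vertices with at least $n/100$ neighbors in the independent set of the model, and let $Z=V(G)\setminus Q$. Then $|Q|=a-i$ with $i=o(n)$, and $\Delta(G[Z])\le0.04a$. So every vertex of $Z$ has at least $0.85a$ typical neighbors in $Q$.

Suppose that $G\ne S_{n,a}$. If $i\ge0$, then $e(G)\ge f_S(n)$ gives $e(Z)\ge\max\{ia,1\}$. Hence $G[Z]$ has a matching of size $\max\{12i,1\}$. By averaging, some typical $z\in Q$ is adjacent to both ends of $2i+1$ of its edges. If $i<0$, let $z$ be any typical vertex of $Q$.

We describe a $q$-cycle through $z$ by the word listing the classes of its other vertices. A word of {\it defect} $0$ is $(QZ)^b$. A word of defect $j\ge1$ is obtained from $Z(QZ)^{b-j}$ by doubling $2j-1$ of the letters $Z$, which is possible if $3j\le b+2$. Since $i=o(a)$, we can choose $k$ words of total defect $(i+1)_+$. Together they have at most $|Q|-1$ letters $Q$ and at most $(2i+1)_+$ doubled letters.

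Map the doubled letters to the edges found above. Put the $o(n)$ atypical vertices of $Q$ at $Q$-positions that are next to neither the center nor a doubled letter, with no two of these positions at distance $2$. Fill the other $Q$-positions with typical vertices: first the $o(n)$ positions next to doubled letters, then the at most $a/2$ positions next to the center, and then the rest arbitrarily. Each remaining $Z$-position has two neighbors in $Q$, at most one of them atypical. Since $|Z|=2a+o(n)$, these positions can be filled greedily, starting with those that have an atypical neighbor. So $G$ contains $H$, a contradiction.
\end{proof}

\begin{claim}\label{typeD}
If $G$ has type D, then $e(G)\le f_D(n)$.
\end{claim}
\begin{proof}
We show that no $H$-free graph of type D with $1\le r\le2a$ has more than $f_D(n)$ edges. This also excludes $r>2a$. Indeed, in that case $e(G)\ge n^2/4$ gives a subgraph of type D with $4a$ vertices and more than $\frac12\binom{4a}2>f_D(4a)$ edges.

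Suppose that $e(G)>f_D(n)$. If $2a-r=\Omega(n)$, fix $\eta>0$ with $2a-r\ge2\eta n$. Fix $0<\varepsilon<1/100$ such that $\varepsilon<\eta^2/100$ if $\eta$ is defined, and $10\varepsilon n<r$ if $r=\Omega(n)$. Let $K$ be the set of vertices with at least $\varepsilon n$ neighbors in the $K_{2a}$ of the model, and let $T=V(G)\setminus K$. Then $K$ is a near-clique, and each vertex of $T$ has fewer than $2\varepsilon n$ neighbors in $K$. By Lemma~\ref{clique}, $|K|=2a-i$ with $0\le i=o(n)$. Let $i'=2a-|T|$, and let $\bar e(K),\bar e(T)$ count the non-edges in $K$ and $T$. Put $c=r$ if $r<2b$ and $c=1$ otherwise. Our assumption says that
\begin{equation}\label{cross}
e(K,T)-\bar e(K)-\bar e(T)>ii'+c .
\end{equation}
We first note the following.
\begin{itemize}
\item[$(*)$] If $b$ is constant, then no $y\in K$ has both $\Omega(n)$ neighbors in $T$ and degree at least $|K|-o(n)$.
\end{itemize}
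Such a vertex has at least $|K|-|T|-o(n)\ge2k-o(n)$ neighbors in $K$. We can greedily find a small linear number of $q$-cycles through $y$ in $T\cup\{y\}$. This leaves a linear amount of spare room, both in $K$ and in $N(y)\cap K$, so the remaining cycles of $H$ can be found greedily in $K$.

\medskip
Case 1. $i=0$. A vertex of $T$ with two neighbors in $K$ gives an ear, and Lemma~\ref{clique} yields $H$, centered at a typical neighbor of an end. So $e(K,T)=|U|$, where $U$ is the set of vertices of $T$ with a neighbor in $K$. By (\ref{cross}), $r\ge2b$ and $\bar e(K)+\bar e(T)\le|U|-2$.

Suppose that the vertices of $U$ do not all have the same neighbor in $K$. Then at least $|U|-1$ pairs in $U$ have different neighbors, and one of these pairs is an edge. This gives an ear with two inner vertices. If $b$ is constant, its ends have at least $2a-2-\bar e(K)\ge2a-r=\Omega(n)$ common neighbors in $K$. So Lemma~\ref{clique} yields $H$, whether $b$ is constant or not.

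Thus $U\subseteq N(y)$ for one $y\in K$. By Lemma~\ref{cycle}, $y$ lies on a $q$-cycle in $T\cup\{y\}$. Also $\deg(y)>|K|$. If $b$ is constant, $(*)$ gives $\bar e(K)\le|U|=o(n)$, so $y$ is typical in $K$. In either case Lemma~\ref{clique} gives the other $k-1$ cycles through $y$, a contradiction.

\medskip
Case 2. $i\ge1$, and $b$ is constant or $r=o(n)$. Then $\eta$ is defined and $i'\ge\eta n$. At each atypical $y\in K$, discard as many edges to $T$ as $y$ has typical non-neighbors in $K$, or all of them if there are fewer. By (\ref{cross}), at least $i\eta n$ edges between $K$ and $T$ remain. Their ends in $K$ have degree at least $|K|-o(n)$. So these ends have at least $\eta n$ neighbors in $K$ and, by $(*)$ or because $r=o(n)$, at most $\varepsilon n$ neighbors in $T$. By averaging, some typical $z\in K$ is adjacent to the $K$-ends of a set $J$ of at least $i\eta^2n/2$ of these edges.

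We choose disjoint ears with one or two inner vertices whose end edges lie in $J$. As long as the chosen ears have at most $i$ inner vertices, they have at most $3i$ vertices and meet at most $6i\varepsilon n$ edges of $J$. So at least $\eta^2n/4$ edges of $J$ avoid them. If two of these edges share their end in $T$, we get a new ear. Otherwise, at most $1/25$ of the pairs of these edges share their end in $K$, and a proportion $o(1)$ have non-adjacent ends in $T$. Again we get a new ear. Thus we reach $i+1$ inner vertices, and Lemma~\ref{clique} yields $H$.

\medskip
Case 3. $i\ge1$, $b\to\infty$ and $r=\Omega(n)$. Delete the $o(n)$ vertices of $T$ with fewer than $\varepsilon n$ typical neighbors in $T$. They have degree less than $r/2$. So, with $r$ and $i'$ updated, we still have $e(G)\ge\binom{2a}2+\binom r2+2$, and hence $e(K,T)>ii'$. Now $T$ is also a near-clique, so $i'\ge0$. If $i'=0$, then $r\ge2b$, and Case 1 applies with $K$ and $T$ exchanged. So let $i'\ge1$. By Lemma~\ref{known}(i), the edges between $K$ and $T$ contain a matching of size $\min\{i,i'\}+1$ or a star with $\max\{i,i'\}+1$ edges.

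Consider the matching, and say that $i\le i'$; the other case is symmetric. Pair up its edges, and join the two $T$-ends of each pair through two typical vertices of $T$. The resulting ears have $4\lfloor(i+1)/2\rfloor\ge i+1$ inner vertices, and Lemma~\ref{clique} yields $H$.

Consider the star, with center $y$. Put $t=i$ if $y\in K$ and $t=i'$ if $y\in T$. In both cases $t+1\le2\varepsilon n$. Let $j=\lceil(t+1)/(2b)\rceil$, so that $2j\le t+1$ and $j\le k$. The part not containing $y$ has at least $2bj$ vertices. For $j\ge2$, this holds because $2bj\le4\varepsilon n$. For $j=1$, it is clear if that part is $K$, while if it is $T$, then $|T|\ge i'+1$ gives $|T|>a\ge2b$. By Lemma~\ref{clique}(i), we find $j$ cycles through $y$ in this part and $k-j$ in the part containing $y$. So $G$ contains $H$, a contradiction.
\end{proof}

By Claims~\ref{typeB}--\ref{typeD}, either $G\in\mathcal F_{n,k}$, or $G=S_{n,a}$, or $e(G)\le f_D(n)$. Thus $G$ is not a counterexample, and Theorem~\ref{main} is proved. \qed

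\begin{proof}[Proof of Corollary~\ref{cor}]
For $2b\le r\le2a$ we have $4f_D(n)=n^2+(4a-n)^2-2n+4$. So in this range $f_B(n)\ge f_D(n)$ if and only if
$$n\ge n':=4a+1-\big\lfloor\sqrt{8a+4(k-1)^2-3}\,\big\rfloor ,$$
and $f_B-f_D$ is strictly increasing. For $r<2b$, the same expression is a lower bound for $4f_D(n)$. If $q=5$, then $n'=6k$, and if $q\ge7$, then $n'\ge(10/3-o(1))a$. In both cases $n'-2a\ge2b$. Hence $f_B<f_D$ for $2a<n<n'$, $f_B\ge f_D$ at $n'$, and $f_B>f_D$ for $n>n'$.

Let $q\ge7$. For $n'\le n\le4a$ we have $f_D-f_S=(n-3a)^2/2-O(a)>0$, and for $n>4a$ we have $f_S<an<f_B$. Let $q=5$ and $n=6k+j$. Then $f_B-f_S=k(j-1)+\lfloor j^2/4\rfloor+1$, which is negative for $j=0$ and positive for $j\ge1$. The corollary now follows from Theorem~\ref{main}.
\end{proof}

\end{document}
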